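\documentclass[a4paper,11pt]{article}

\usepackage{microtype}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{redrule}{Reduction Rule}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\IS}{\textsc{independent set}\xspace}
\newcommand{\VC}{\textsc{vertex cover}\xspace}
\newcommand{\LP}{\mathrm{LP}}

\title{Simpler vertex cover kernels for modulators to quasi-forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hols and Kratsch [IPEC 2017] proved that \VC has a kernel with $\Oh(d^3|X|^{3d+9})$ vertices when every connected component of $G-X$ has a feedback vertex set of size at most $d$. Their proof bounds minimal blocking sets by linear programming and then calls the kernelization of Jansen and Bodlaender for the parameter feedback vertex set. We give a short proof that needs neither ingredient. It has two reduction rules, and the only result that it quotes is K\H{o}nig's theorem. The resulting kernel is also smaller: it has $\Oh(d^3|X|^{d+6})$ vertices, and the modulator never grows. The same arguments reprove the cubic kernel of Jansen and Bodlaender and the tight blocking set bounds for $d$-quasi-bipartite and $d$-quasi-integral graphs.
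\end{abstract}

\section{Introduction}

Many instances of \VC are easy although their solutions are large. This has led to kernelizations whose size is measured by the distance of the input graph $G$ from a tractable class, that is, by the size of a \emph{modulator} $X$ such that $G-X$ lies in the class.

The basic result of this kind is due to Jansen and Bodlaender~\cite{JB}, who obtained a kernel with $\Oh(|X|^3)$ vertices for modulators to forests. Their proof takes considerable work. It uses the Nemhauser--Trotter theorem~\cite{NT} to give the forest a perfect matching, applies five reduction rules, and bounds the reduced instance by an extremal argument about packing conflict structures. Fomin and Str{\o}mme~\cite{FS} built on it to get $\Oh(|X|^{12})$ vertices when each component of $G-X$ may contain one cycle.

Hols and Kratsch~\cite{HK} went on to \emph{$d$-quasi-forests}, the graphs in which every component has a feedback vertex set of size at most $d$. Their main theorem is a kernel with $\Oh(d^3|X|^{3d+9})$ vertices. Using a specially chosen half-integral LP solution, they show that minimal blocking sets in these graphs have at most $d+2$ vertices. This lets them reduce $G-X$ to $|X|^{d+3}$ components. They then move a feedback vertex set of every component into $X$ and run the kernelization of~\cite{JB}. A complete proof along this route therefore contains the whole proof of~\cite{JB}.

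\subparagraph{Our work.}
We prove the theorem of Hols and Kratsch from first principles, with the better bound $\Oh(d^3|X|^{d+6})$ (Section~\ref{sec:forest}). There are two simplifications.

First, the bound $d+2$ follows from counting the intersection and the union of a few maximum independent sets (Lemma~\ref{lem:uncross}). No linear program is involved.

Second, a single lemma replaces the kernelization of~\cite{JB}. It says that in any induced forest $F$ with $|F|>8|N(F)|^3$ we can find a vertex or an edge, with at most two further neighbors in $F$, that meets some maximum independent set of $G$ (Lemma~\ref{lem:forest}). Such a vertex or edge can be eliminated by a standard operation that keeps $F$ a forest. The lemma needs no perfect matching and no previous reduction of the instance. It is also local, so we can apply it to one component of $G-X$ at a time, which accounts for the smaller exponent.

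Section~\ref{sec:other} derives the results of~\cite{HK} on $d$-quasi-bipartite and $d$-quasi-integral graphs from the first of these two lemmas.

\subparagraph{Related work.}
Several of our ingredients have earlier sources. Testing only small subsets of $X$, with the threshold $|X|$, goes back to~\cite{JB}, and our first rule is a marking version of the component rule of~\cite{FS,HK}. The proof of Lemma~\ref{lem:uncross} is the usual induction for Hajnal's inequality $|\bigcap_j I_j|+|\bigcup_j I_j|\geq 2\alpha$ on maximum independent sets $I_j$~\cite{Hajnal} (see also~\cite{LM}); we observe that a minimal blocking set makes each step strict. The elimination in our second rule is the \emph{edge projection} of Mannino and Sassano~\cite{MS}, a case of a clique reduction of Lov\'asz and Plummer~\cite{LPl}. The small subtrees to which we apply it are essentially those of the last two rules in~\cite{JB}. What we add there is a marking step, after which one exchange argument treats all these subtrees and a degree count finds one of them.

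Later work has generalized the theorem of Hols and Kratsch. Hols, Kratsch, and Pieterse~\cite{HKP} treat bounded elimination distance to forests, again by reduction to~\cite{JB}. They also show how to reach $\Oh(|X|^b)$ components when minimal blocking sets have size at most $b$, which lowers the bound of~\cite{HK} to $\Oh(|X|^{3d+6})$ for fixed $d$. Bougeret, Jansen, and Sau~\cite{BJS} give a recursive polynomial kernelization for modulators to graphs of bounded bridge-depth. This covers $d$-quasi-forests, but works with a blocking set bound that is exponential in the bridge-depth.

\section{Preliminaries and notation}

\subparagraph{Graphs.}
Graphs are finite and simple, and we identify a vertex set with the subgraph that it induces. We write $N(S)$ for the set of vertices outside $S$ with a neighbor in $S$, and $\alpha(H)$ for the independence number of $H$. A set $Y\subseteq V(H)$ is a \emph{blocking set} of $H$ if it meets every maximum independent set of $H$; it is \emph{minimal} if no proper subset does so. By K\H{o}nig's theorem, a forest $F$ with maximum matching $M$ has $\alpha(F)=|F|-|M|$.

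\subparagraph{Instances.}
Throughout, $d\geq 0$ is a fixed integer. An instance $(G,X,k)$ of \IS asks whether $\alpha(G)\geq k$, and its parameter is $|X|$. Replacing $k$ by $|V(G)|-k$ translates between this problem and \VC. Instances with $k\leq 0$ or $k>|V(G)|$ are trivial, so a kernelization only has to bound the number of vertices.

Induced subgraphs of $d$-quasi-forests are $d$-quasi-forests. In each component we can find a feedback vertex set $Z$ with $|Z|\leq d$ by exhaustive search. By trying all subsets of $Z$, we can also find a maximum independent set in polynomial time.

\section{A kernel for modulators to $d$-quasi-forests}\label{sec:forest}

Let $(G,X,k)$ be an instance of \IS such that $G-X$ is a $d$-quasi-forest. Our first rule bounds the number of components of $G-X$, and the second bounds their size. Both depend on the following notion, which corresponds to a positive number of conflicts in~\cite{JB,HK}.

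\begin{definition}[Blocking]
For disjoint sets $S,U\subseteq V(G)$, we say that $S$ \emph{blocks} $U$ if $\alpha(U\setminus N(S))<\alpha(U)$, that is, if $N(S)\cap U$ is a blocking set of $U$.
\end{definition}

\begin{redrule}\label{rule:components}
Suppose that $G-X$ has more than $|X|^{d+3}$ components. For each nonempty $R\subseteq X$ with $|R|\leq d+2$, mark $|X|$ of the components that $R$ blocks, or all of them if there are fewer. Delete every unmarked component $H$, decreasing $k$ by $\alpha(H)$.
\end{redrule}

There are at most $|X|^{d+2}$ sets $R$, so the rule deletes at least one component. Its safeness rests on the following bound.

\begin{theorem}[\cite{HK}]\label{thm:blocking}
Every minimal blocking set of a $d$-quasi-forest has at most $d+2$ vertices, and this is best possible.
\end{theorem}

We deduce it from a statement about arbitrary graphs.

\begin{lemma}\label{lem:uncross}
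Let $Y$ be a minimal blocking set of a graph $H$, with $|Y|\geq 2$. Then there are sets $A\subseteq B\subseteq V(H)$ such that no vertex of $A$ has a neighbor in $B$ and
\[
|A|+|B|\geq 2\alpha(H)+|Y|-2 .
\]
\end{lemma}

\begin{proof}
Let $\alpha=\alpha(H)$ and $Y=\{y_1,\dots,y_t\}$. By minimality, for each $j$ there is a maximum independent set $I_j$ with $I_j\cap Y=\{y_j\}$. Put $A_j=I_1\cap\dots\cap I_j$ and $B_j=I_1\cup\dots\cup I_j$. No vertex of $A_j$ has a neighbor in $B_j$, and $|A_2|+|B_2|=2\alpha$.

For $2\leq j<t$, the set $A_j\cup(B_j\cap I_{j+1})$ is independent. It avoids $Y$, since $I_1\cap I_2$ avoids $Y$ and $y_{j+1}\notin B_j$. Hence it is not maximum. Its two parts intersect in $A_{j+1}$, so
\[
\alpha-1\;\geq\;|A_j|+\bigl(|B_j|+\alpha-|B_{j+1}|\bigr)-|A_{j+1}| .
\]
Thus $|A_j|+|B_j|$ grows by at least one in each of these $t-2$ steps. Take $A=A_t$ and $B=B_t$.
\end{proof}

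\begin{proof}[Proof of Theorem~\ref{thm:blocking}]
Let $Y$ be a minimal blocking set with $|Y|\geq 2$. Since $\alpha$ is additive over components, $Y$ is a minimal blocking set of a single component $H$. Take $A$ and $B$ from Lemma~\ref{lem:uncross}. After deleting at most $d$ vertices, $B\setminus A$ is bipartite. Its larger side together with $A$ is independent, so
\[
2\alpha(H)\;\geq\;2|A|+\bigl(|B|-|A|-d\bigr)\;\geq\;2\alpha(H)+|Y|-2-d .
\]
Hence $|Y|\leq d+2$. Equality holds for the clique $K_{d+2}$, whose only blocking set is its vertex set.
\end{proof}

\begin{lemma}\label{lem:witness}
If $S$ blocks a $d$-quasi-forest $U$, then so does a nonempty set $R\subseteq S$ with $|R|\leq d+2$.
\end{lemma}

\begin{proof}
Choose a minimal blocking set of $U$ inside $N(S)$, and put one neighbor in $S$ of each of its vertices into $R$. Theorem~\ref{thm:blocking} bounds $|R|$.
\end{proof}

\begin{lemma}\label{lem:safe1}
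Reduction Rule~\ref{rule:components} is safe.
\end{lemma}

\begin{proof}
Let $U$ be the union of the deleted components and $G'=G-U$. Clearly $\alpha(G)\leq\alpha(G')+\alpha(U)$. For the converse, choose a maximum independent set $I$ of $G'$ with $S=I\cap X$ as small as possible. Suppose that $S$ blocks a deleted component. By Lemma~\ref{lem:witness}, so does a nonempty $R\subseteq S$ with $|R|\leq d+2$. As that component is unmarked, $R$ blocks $|X|$ marked components, and therefore
\[
|I|\;\leq\;|S|+\alpha(G'-X)-|X|\;\leq\;\alpha(G'-X).
\]
So $G'$ has a maximum independent set that avoids $X$, contrary to the choice of $I$. Hence $S$ blocks no deleted component, and we can add $\alpha(U)$ vertices of $U$ to $I$.
\end{proof}

We turn to the size of the components. They will be shrunk by the following operation.

\begin{definition}[Projection]
Let $Q=\{a,b\}$ be a clique of $G$, where $a=b$ is allowed. The graph $G|Q$ is obtained by deleting $Q$ and $N(a)\cap N(b)$, and then joining every remaining neighbor of $a$ to every remaining neighbor of $b$.
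\end{definition}

\begin{lemma}[cf.~\cite{MS}]\label{lem:project}
If $Q$ meets some maximum independent set of $G$, then $\alpha(G|Q)=\alpha(G)-1$.
\end{lemma}

\begin{proof}
A set $K\subseteq V(G)\setminus Q$ is an independent set of $G|Q$ exactly if it is independent in $G$ and avoids at least one of $N(a)$ and $N(b)$. This means that $K\cup\{a\}$ or $K\cup\{b\}$ is independent in $G$.
\end{proof}

The next lemma supplies a suitable clique in every forest that is large compared to its neighborhood. For $P\subseteq F$, an \emph{exit} of $P$ is an edge from $P$ to $F\setminus P$.

\begin{lemma}\label{lem:forest}
Let $F$ be an induced forest of a graph $G$ with $|F|>8|N(F)|^3$. In polynomial time we can find a clique $Q\subseteq F$ that has at most two exits and meets some maximum independent set of $G$.
\end{lemma}

\begin{proof}
Let $w=|N(F)|$. Take a maximum matching of $F$, and call its edges and its uncovered vertices \emph{cells}. The cells partition $F$ into cliques, and by K\H{o}nig's theorem there are $\alpha(F)$ of them. So an independent set $J\subseteq F$ misses exactly $\alpha(F)-|J|$ cells.

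For each nonempty $R\subseteq N(F)$ with $|R|\leq 2$, compute a maximum independent set $J_R$ of $F\setminus N(R)$. If $J_R$ misses at most $w$ cells, mark the cells that it misses. Altogether we mark $m\leq w^3$ cells. Let $U$ be the union of the unmarked cells; their number is $\alpha(U)$.

\smallskip
\emph{Choosing $Q$.} Contracting all cells turns $F$ into a forest $T$, in which the degree of a cell is its number of exits. We claim that $T$ has an unmarked cell of degree at most one, or two adjacent unmarked cells of degree two. Suppose not, and let $n_2$ and $n_3$ count the unmarked cells of degree two and of degree at least three. All leaves are marked, and a forest has at least as many leaves as nodes of degree at least three, so $n_3\leq m$. No edge joins two unmarked cells of degree two, so $2n_2\leq|E(T)|\leq m+n_2+n_3$ and $n_2\leq 2m$. Hence there are at most $4m$ cells and $|F|\leq 8w^3$, a contradiction.

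If one of the cells just found has no two exits starting at the same vertex, let $P$ be that cell. Otherwise we have found two adjacent cells, and in each of them both exits start at one vertex. These two vertices are then adjacent, and we let $P$ be the union of the two cells. In either case $P\subseteq U$ has at most two exits, and if it has two, they start at distinct adjacent vertices. Consequently,
\begin{equation}\label{eq:one}
\text{every independent subset of $P$ has at most one neighbor in $F\setminus P$.}
\end{equation}
Let $Q$ be any cell contained in $P$. It has at most two exits.

\smallskip
\emph{Correctness.} Let $I$ be a maximum independent set of $G$ and $S=I\cap N(F)$. We could exchange $S\cup(I\cap F)$ for a maximum independent set of $F$, so $|I\cap F|\geq\alpha(F)-w$. For every nonempty $R\subseteq S$ with $|R|\leq 2$ we thus have $|J_R|\geq|I\cap F|\geq\alpha(F)-w$. Hence all cells missed by $J_R$ are marked, and $J_R\cap U$ shows that $R$ does not block $U$. By Lemma~\ref{lem:witness} with $d=0$, the set $S$ does not block $U$ either. So there is an independent set $J\subseteq U$ that meets every unmarked cell and has no neighbor in $I\setminus F$.

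If $I$ meets $Q$, we are done. Otherwise $|I\cap P|<|J\cap P|$. Replace $I\cap P$ by $J\cap P$, and discard the neighbors of $J\cap P$ in $F\setminus P$. By~\eqref{eq:one} at most one vertex is discarded. The result is a maximum independent set of $G$ that meets $Q$.
\end{proof}

\begin{redrule}\label{rule:project}
Suppose that a component $H$ of $G-X$ has more than $d+8(|X|+d)^3$ vertices. Find a feedback vertex set $Z$ of $H$ with $|Z|\leq d$, and apply Lemma~\ref{lem:forest} to $F=H-Z$ to get $Q$. Replace $G$ by $G|Q$, remove any deleted vertices from $X$, and decrease $k$ by one.
\end{redrule}

\begin{lemma}\label{lem:safe2}
Reduction Rule~\ref{rule:project} is safe, and $G-X$ remains a $d$-quasi-forest.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:forest} applies because $N(F)\subseteq X\cup Z$, and Lemma~\ref{lem:project} gives safeness. All deleted vertices and new edges lie within $X\cup H$, so the other components of $G-X$ are unaffected. As $Q=\{a,b\}$ has at most two exits, at most one new edge $uv$ lies within $F$, and it takes the place of the path $u,a,b,v$. Hence what is left of $F$ is still a forest, and what is left of $H$ has a feedback vertex set of size at most $d$.
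\end{proof}

\begin{theorem}\label{thm:main}
Given an instance $(G,X,k)$ of \IS such that $G-X$ is a $d$-quasi-forest, we can compute in polynomial time an equivalent instance $(G',X',k')$ such that $G'-X'$ is a $d$-quasi-forest, $X'\subseteq X$, $k'\leq k$, and
\[
|V(G')|\;\leq\;|X|+|X|^{d+3}\bigl(d+8(|X|+d)^3\bigr).
\]
\end{theorem}

\begin{proof}
Apply the two rules as long as possible. Each application takes polynomial time and deletes a vertex. By Lemmas~\ref{lem:safe1} and~\ref{lem:safe2}, the final instance $(G',X',k')$ is an equivalent instance of the same problem. Since neither rule applies to it, $G'-X'$ has at most $|X'|^{d+3}$ components, each with at most $d+8(|X'|+d)^3$ vertices.
\end{proof}

\begin{corollary}\label{cor:main}
For every $d\geq 1$, both \IS and \VC have kernels with $\Oh(d^3|X|^{d+6})$ vertices when $X$ is a modulator to a $d$-quasi-forest. For $d=0$ they have kernels with at most $|X|+8|X|^3$ vertices.
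\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{thm:main}. For the second, apply Lemma~\ref{lem:forest} to the whole forest $F=G-X$ and project, as long as $|F|>8|X|^3$. As in Lemma~\ref{lem:safe2}, this is safe and $F$ remains a forest.
\end{proof}

\section{Quasi-bipartite and quasi-integral graphs}\label{sec:other}

Hols and Kratsch~\cite{HK} also treat two larger classes, and we briefly recover their results. Let $\LP(H)$ be the maximum of $\sum_v x_v$ over all $x\in[0,1]^{V(H)}$ with $x_u+x_v\leq 1$ for every edge $uv$. A graph is \emph{$d$-quasi-bipartite} if each component becomes bipartite after deleting at most $d$ vertices. It is \emph{$d$-quasi-integral} if each component $H$ satisfies $\LP(H)\leq\alpha(H)+d$. Since $\LP=\alpha$ on bipartite graphs, the first class is contained in the second.

\begin{theorem}[\cite{HK}]\label{thm:other}
Minimal blocking sets have at most $d+2$ vertices in $d$-quasi-bipartite graphs and at most $2d+2$ vertices in $d$-quasi-integral graphs. Both bounds are attained.
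\end{theorem}

\begin{proof}
The proof of Theorem~\ref{thm:blocking} gives the first bound without change. For the second, let $Y$ be a minimal blocking set of a component $H$ with $|Y|\geq 2$, and take $A$ and $B$ from Lemma~\ref{lem:uncross}. The vector that is $1$ on $A$, $\frac12$ on $B\setminus A$, and $0$ elsewhere is feasible. Hence
\[
2\alpha(H)+|Y|-2\;\leq\;|A|+|B|\;\leq\;2\LP(H)\;\leq\;2\alpha(H)+2d .
\]
The cliques $K_{d+2}$ and $K_{2d+2}$ attain the bounds.
\end{proof}

For the corresponding kernels we rely, as~\cite{HK} does, on known results for the parameterization above the LP value. We state them for independent sets.

\begin{proposition}[\cite{LNRRS,KW}]\label{prop:lp}
Let $p=\LP(G)-k$. Whether $\alpha(G)\geq k$ can be decided in time $2^{\Oh(p)}|V(G)|^{\Oh(1)}$, and this problem has a randomized polynomial kernel for the parameter $p$.
\end{proposition}

\begin{corollary}[\cite{HK}]
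For modulators to $d$-quasi-integral graphs, and hence for modulators to $d$-quasi-bipartite graphs, \VC has a randomized polynomial kernel.
\end{corollary}

\begin{proof}
We again work with \IS. By Theorem~\ref{thm:other}, Reduction Rule~\ref{rule:components} and its safeness proof carry over with $2d$ in place of $d$. For a component $H$, computing $\alpha(H)$ and testing whether $\alpha(H\setminus N(R))\geq\alpha(H)$ only require instances of Proposition~\ref{prop:lp} with $p\leq d$. So in polynomial time we are left with at most $|X|^{2d+3}$ components. If now $k\leq\alpha(G-X)$, the answer is yes. Otherwise
\[
\LP(G)-k\;\leq\;|X|+\LP(G-X)-\alpha(G-X)\;\leq\;|X|+d|X|^{2d+3}.
\]
Apply the kernelization of Proposition~\ref{prop:lp}, and take all vertices of its output as the modulator.
\end{proof}

\section{Conclusion}

We have obtained the kernel for modulators to $d$-quasi-forests from two elementary facts: minimal blocking sets are small by Hajnal's counting argument, and every large forest with a small neighborhood contains a vertex or an edge that can be projected.

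We have not optimized the exponent. Reducing first to $\Oh(|X|^{d+2})$ components by~\cite{HKP}, and then shrinking each forest $H-Z$ as above, gives $\Oh(|X|^{d+5})$ vertices for fixed $d$. On the other hand, kernels with $\Oh(|X|^{d+2-\varepsilon})$ bits do not exist unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$~\cite{MRS,HK}. Determining the right exponent is a natural next question. One may also ask whether projection can shorten the kernelization for bounded bridge-depth~\cite{BJS}.

\end{document}
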